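\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pr}{\mathrm{pr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Stable cohomology and $K$-theory of substitution tilings]{When stable cohomology computes the $K$-theory of a substitution tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gon\c{c}alves and Ramirez-Solano computed the $K$-theory of the stable and unstable $C^*$-algebras of a substitution tiling of the line or the plane from one cochain complex with connecting maps. We find the exact range of validity of their theorem. For tilings of $\R^d$, the complex computes both $K$-theories at a prime $p$ if and only if $d<2p$. In particular it computes them integrally for $d\le3$, with no convexity or homotopy hypothesis and no extension problem. For every $d\ge4$ and every Perron number $\lambda$, we construct two tilings, with inflation factor a power of $\lambda$, whose complexes are shift equivalent and whose $K$-groups are torsion free but not isomorphic. We also determine, up to commensurability, the $K$-groups of the tilings of the plane with integer inflation factor.
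\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Substitution tilings are basic models for quasicrystals, and the $K$-theory of their $C^*$-algebras contains physical information such as gap labels. Such a tiling has a stable algebra $S$ and an unstable algebra $U$. Continuing \cite{Gon}, Gon\c{c}alves and Ramirez-Solano \cite{GRS} showed that in dimensions one and two a single finite cochain complex controls the $K$-theory of both. They proposed to extend this to higher dimensions and to remove an auxiliary homotopy from the hypotheses. In this paper we remove the homotopy and determine exactly how far the extension can go. We first describe the setting.

Let $\omega$ be a substitution on finitely many labeled prototiles in $\R^d$, with inflation factor $\lambda>1$ and tiling space $\Omega$. As in \cite{AP,GRS}, we assume that $\Omega$ has finite local complexity and that $\omega$ is primitive and injective. Then $\omega$ is a homeomorphism of $\Omega$, and all tilings in $\Omega$ have the same patches. Each prototile is a closed topological ball with a regular cell decomposition, tiles meet in common subcomplexes, and $\lambda^{-1}\omega(t)$ is a subdivision of the tile $t$. Tiles need not be convex. We write $T(X)$ for the set of tiles of $T$ that meet $X$. The algebras $S$ and $U$ are those of the equivalence relations
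\begin{align*}
T\sim_sT'&\iff \omega^n(T)(0)=\omega^n(T')(0)\text{ for some }n\ge0,\\
T\sim_uT'&\iff T'=T+x\text{ for some }x\in\R^d.
\end{align*}

A \emph{stable cell} is the translation class $[c]$ of a cell $c$ of a tiling together with the tiles that contain it. Let $C_S^k$ be the free abelian group on the stable $k$-cells. With the cellular coboundary these groups form the \emph{stable complex}
\[
0\longrightarrow C_S^0\xrightarrow{\ \delta\ }C_S^1\xrightarrow{\ \delta\ }\cdots\xrightarrow{\ \delta\ }C_S^d\longrightarrow0 .
\]
The substitution gives a connecting map $W:C_S^\bullet\to C_S^\bullet$ (Definition \ref{d:W}). The stable cohomology and the stable-transpose homology are
\[
H_S^k:=\varinjlim\big(H^k(C_S^\bullet),W\big),\qquad
H^{ST}_k:=\varinjlim\big(H_k((C_S^\bullet)^t),W^t\big).
\]
Here $\varinjlim(G,\alpha)$ is the limit of $G\xrightarrow{\alpha}G\xrightarrow{\alpha}\cdots$. Indices of $K$-groups are read modulo $2$.

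Theorems 1.3 and 1.4 of \cite{GRS} express $K_*(S)$ and $K_*(U)$ by these groups when $d\le2$. They assume that there is a special homotopy which expands one small tile over each prototile and, for $U$, that the tiles are convex. In the plane they give $K_0(S)$ only as an extension
\begin{equation}\label{e:ext}
0\to\Z\to K_0(S)\to H^0_S\to0,
\end{equation}
and whether it splits is left open.

\begin{thm}[$K$-theory of $S$ and $U$]\label{t:main}
Let $\Lambda\subset\Q$ be a subring in which every prime $p\le d/2$ is invertible. For every substitution tiling of $\R^d$,
\[
K_i(S)\otimes\Lambda\cong\bigoplus_{k\equiv i\,(2)}H_S^k\otimes\Lambda,\qquad
K_i(U)\otimes\Lambda\cong\bigoplus_{k\equiv i\,(2)}H^{ST}_k\otimes\Lambda .
\]
In particular the following holds integrally, and likewise for $U$ with $H^{ST}_k$ in place of $H_S^k$.
\begin{itemize}
\item[line:] $K_0(S)\cong H^0_S$,\quad $K_1(S)\cong\Z$.
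\item[plane:] $K_0(S)\cong H^0_S\oplus\Z$,\quad $K_1(S)\cong H^1_S$.
\item[space:] $K_0(S)\cong H^0_S\oplus H^2_S$,\quad $K_1(S)\cong H^1_S\oplus\Z$.
\end{itemize}
Moreover, the sequence \eqref{e:ext} splits.
\end{thm}

Our main result is that no prime can be spared in Theorem \ref{t:main}, and that no other formula can replace it. Two complexes with connecting maps $(C,W)$ and $(C',W')$ are \emph{shift equivalent} if there are cochain maps $a:C\to C'$, $b:C'\to C$ and an integer $m\ge1$ such that, up to chain homotopy,
\[
aW=W'a,\qquad bW'=Wb,\qquad ba=W^m,\qquad ab=W'^m.
\]
Shift equivalent stable complexes have the same stable cohomology and stable-transpose homology, with all coefficients and with the action of the substitution. Recall that every inflation factor is a Perron number, that is, a real algebraic integer $\lambda>1$ which exceeds the moduli of its other conjugates \cite{KS}.

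\begin{thm}[Optimality]\label{t:sharp}
Let $\lambda$ be any Perron number. In each of the following cases there are two substitutions on boxes in $\R^d$, with algebras $S,U$ and $S',U'$, which have the same inflation factor $\lambda^n$, shift equivalent stable complexes, and the stated properties.
\begin{itemize}
\item[(a)] Let $p$ be a prime and $d\ge2p$. Then $K_*(S)$ and $K_*(U)$ contain elements of order $p^2$, while $K_*(S')$ and $K_*(U')$ do not.
\item[(b)] Let $d\ge4$. Then all the stable cohomology groups, stable-transpose homology groups and $K$-groups are torsion free, and
\[
K_d(S)\not\cong K_d(S'),\qquad K_d(U)\not\cong K_d(U').
\]
\end{itemize}
\end{thm}

\begin{cor}
Let $\Lambda\subset\Q$ be a subring. The shift equivalence class of the stable complex determines $K_*(S)\otimes\Lambda$ for all substitution tilings of $\R^d$ if and only if $\lfloor d/2\rfloor!$ is invertible in $\Lambda$. The same holds for $U$. For $\Lambda=\Z$ the condition is $d\le3$.
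\end{cor}

Part (b) shows that the integral formulas cannot be saved by assuming that there is no torsion. The groups in (b) are commensurable, that is, they have isomorphic subgroups of finite index. So they are not distinguished by rational or finite coefficients.

We also prove a converse in the plane. Call a group \emph{stationary} if it has the form $\varinjlim(\Z^r,\alpha)$ for an integer matrix $\alpha$, where $r\ge0$.

\begin{thm}[Range in the plane]\label{t:range}
Let $\lambda\ge2$ be an integer. Up to commensurability, the $K$-groups of $S$, and also those of $U$, for tilings of the plane with inflation factor a power of $\lambda$ are exactly
\[
K_0=\Z\oplus\Z[\tfrac1\lambda]\oplus G[\tfrac1\lambda]\oplus G',\qquad K_1=\Z[\tfrac1\lambda]^2\oplus G,
\]
where $G$ and $G'$ are arbitrary stationary groups.
\end{thm}

We do not determine this range up to isomorphism, nor for irrational $\lambda$. Example \ref{x:line} answers negatively the question of \cite[Section 7.2]{GRS} whether $K_0(S)\cong K_0(U)$ for all tilings of the line.

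Section \ref{s:pre} defines the connecting map and identifies the stable complex with the chain complex of a finite CW-complex. Section \ref{s:S} computes $K_*(S)$ from the $K$-homology of that complex, and Section \ref{s:SU} proves Theorem \ref{t:main}. Section \ref{s:real} contains the main construction, which produces tilings with prescribed integral homology. It is applied in Sections \ref{s:high} and \ref{s:low} to prove Theorems \ref{t:sharp} and \ref{t:range}. The appendix collects three facts on direct limits.

Several earlier results are close to ours. The half of Theorem \ref{t:main} that concerns $U$ is essentially known once $H^{ST}_k$ is identified with \v{C}ech cohomology. It rests on \cite{AP} and on the classical comparison of $K$-theory with cohomology; see \cite{Thomas,GHK}. Deeley and Yashinski \cite{DY} wrote $S$ as a limit of Fell algebras with non-Hausdorff spectrum, and we use their point of view. Proietti and Yamashita \cite{PY2,PY3} constructed spectral sequences for $K_*(U)$ and $K_*(S)$ in all dimensions. Kaminker, Putnam and Whittaker \cite{KPW} proved a duality between $S\rtimes\Z$ and $U\rtimes\Z$. One-dimensional solenoids are treated in \cite{Yi}.

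In the negative direction, Liu, Rosenberg and Trevi\~no \cite{LRT} found a substitution tiling of $\R^4$ whose Chern character is not an integral isomorphism. That is a statement about one particular map, whereas Theorem \ref{t:sharp} concerns the abstract groups. Deeley \cite{Deeley} and Chaiser \cite{Chaiser} used torsion to separate $K$-theory from homology for solenoids over flat manifolds, Chaiser in all dimensions $d\ge4$. Those solenoids are not tiling spaces.

\section{\textbf{Preliminaries}}\label{s:pre}

Two tilings \emph{agree to radius $r$} if the same tiles meet the open ball of radius $r$ about the origin. The following notion isolates what we need from the Anderson--Putnam complex.

\begin{defn}[Approximant]
An \emph{approximant} is a finite CW-complex $B$ with a continuous surjection $\rho:\Omega\to B$ such that, for some $r_1,r_2>0$ and $n_0\ge0$:
\begin{itemize}
\item[(A1)] if $T$ and $T'$ agree to radius $r_1$, then $\rho(T)=\rho(T')$;
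\item[(A2)] if $\rho(T)=\rho(T')$, then $\omega^{n_0}(T)$ and $\omega^{n_0}(T')$ agree to radius $r_2$.
\end{itemize}
\end{defn}

\begin{lem}\label{l:approx}
For all large $n$ there is a unique continuous map $\gamma_n:B\to B$ with $\gamma_n\rho=\rho\omega^n$, and $\Omega\cong\varprojlim(B,\gamma_n)$. The maps $\gamma_n$ of two approximants are shift equivalent.
\end{lem}
\begin{proof}
Let $(B',\rho')$ be a second approximant. If $\rho(T)=\rho(T')$, then $\omega^n(T)$ and $\omega^n(T')$ agree to radius $\lambda^{n-n_0}r_2$. So for large $n$ the map $\rho'\omega^n$ factors uniquely through the quotient map $\rho$. This gives $\gamma_n$ and maps in both directions between $B$ and $B'$. The identities of a shift equivalence follow from uniqueness. The map $T\mapsto(\rho\omega^{-kn}T)_{k\ge0}$ to the inverse limit is injective by (A2) and surjective by compactness.
\end{proof}

\subsection{The dual complex}
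Dual cells have been used for tilings in \cite{BDHS,Walton}; see also the account of G\"ahler's dual complex in \cite{LRT}. Choose orientations and barycentric subdivisions of the cells, invariantly under translation, and give tiles the standard orientation.

Fix $T\in\Omega$. The star $\st(c)$ of a cell $c$ is the union of the open cells $c'\ge c$. The dual block $c^*$ is the union of the barycentric simplices $(c_0<\dots<c_k)$ with $c\le c_0$. It is a compact cone and a deformation retract of the open set $\st(c)$.

Identify two barycentric simplices when a translation carries one to the other and also matches the tiles containing their smallest cells $c_0$. This is compatible with taking faces, so the quotient is a finite connected $d$-dimensional complex $\Gamma$. The position of the origin defines a continuous surjection $\rho:\Omega\to\Gamma$. Since $c^*$ is a compact subset of $\st(c)$, this is an approximant with $n_0=0$.

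For a tile $t$ let $\theta(t)$ be its barycenter. Inductively, let $\theta(c)$ be the cone on $\theta(\delta c)$ from the barycenter of $c$. Then $\partial\theta=\theta\delta$. Since $\R^d$ is a homology manifold, the homology of $c^*$ relative to its boundary is infinite cyclic, generated by $\theta(c)$ (cf.\ \cite[\S\S63--65]{Munkres}). Filtering by the dimension of the blocks, we see that $\theta$ induces a chain homotopy equivalence
\[
\theta:C_S^{d-\bullet}\longrightarrow C_\bullet(\Gamma).
\]

\subsection{Connecting maps}
Let $T_n:=\lambda^{-n}\omega^n(T)$, a subdivision of $T$. Let $O\subset\R^d$ be an open union of open cells of $T_n$. The finitely supported cochains on these cells form a complex $C^\bullet(T_n|O)$, which computes $H_c^\bullet(O)\cong H_{d-\bullet}(O)$. For $O=\st(c)$ its only cohomology is $\Z$ in degree $d$, detected by the sum of the coefficients.

\begin{defn}[Connecting map]\label{d:W}
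Let $w:C^\bullet(T|\R^d)\to C^\bullet(T_1|\R^d)$ be a cochain map such that
\begin{itemize}
\item $w(c)$ is supported in $\st(c)$ and depends, up to translation, only on $[c]$;
\item the coefficients of $w(t)$ add up to $1$ for every tile $t$.
\end{itemize}
The stable cells of $T_1$ are those of $T$ rescaled, so $W[c]:=[w(c)]$ defines a cochain map $W:C_S^\bullet\to C_S^\bullet$. We call it a \emph{connecting map}.
\end{defn}

When the homotopy $h$ of \cite{GRS} exists, $h_1$ preserves the closed cells of $T$, and pulling back cochains along $h_1$ is such a map $w$. So the matrices of \cite{GRS} are connecting maps in this sense.

\begin{pro}\label{p:W}
A connecting map exists and is unique up to chain homotopy. For large $n$ the maps $\theta W^n$ and $\gamma_{n*}\theta$ are chain homotopic. Hence, for every approximant $B$ and $\gamma=\gamma_n$,
\[
H_S^k\cong\varinjlim(H_{d-k}(B),\gamma_*),\qquad H_k^{ST}\cong\varinjlim(H^{d-k}(B),\gamma^*)=\check H^{d-k}(\Omega).
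\]
\end{pro}
\begin{proof}
We use acyclic carriers. Every choice is made for one representative of each stable cell and then translated. Let $w(t)$ be any tile of $T_1$ in $t$. If $w$ is defined on the cells of dimension greater than $\dim c$, then $w(\delta c)$ is a cocycle in $C^\bullet(T_1|\st(c))$. In degree $d$ its coefficients add up to zero. So it is a coboundary, and we let $w(c)$ be a primitive. The same descending induction gives a homotopy between any two choices.

Let $E_n(c)$ be the union of the dual blocks of the cells of $T_n$ in $\st(c)$. Its homology is computed by $C^{d-\bullet}(T_n|\st(c))$, so it is acyclic. For large $n$ it contains $c^*$. Let $w_n$ be the $n$-fold composite of $w$ and its rescaled copies. Then $c\mapsto\theta(w_nc)$ and $c\mapsto\theta(c)$ are augmentation preserving maps to singular chains, both carried by $E_n$. Hence they are joined by a chain homotopy carried by $E_n$. On $E_n(c)$, the map $x\mapsto\rho\omega^n(T-x)=\gamma_n\rho(T-x)$ depends only on $[c]$. It takes this homotopy to one between $\theta W^n$ and $\gamma_{n*}\theta$. The last assertion follows from Lemma \ref{l:approx}.
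\end{proof}

\section{\textbf{Stable $C^*$-algebra $S$}}\label{s:S}

For a space $Z$ we write $K_*(Z)$ for its $K$-homology as a generalized singular homology theory. Thus $K_*(Z)$ is the direct limit over the finite complexes mapping to $Z$, and open covers give Mayer--Vietoris sequences. No separation axiom is needed for this.

\subsection{The space of germs}
Let $X:=\{T'(0)\mid T'\in\Omega\}$, with the quotient topology from the surjection
\[
q_0:\R^d\to X,\qquad q_0(x):=(T-x)(0).
\]
If $q_0(x)=q_0(y)$, then $q_0(x+v)=q_0(y+v)$ for all small $v$. Also $q_0$ is injective on all balls of some fixed radius, because a tile overlaps its small translates. So $q_0$ is a local homeomorphism, and $X$ is a manifold, usually not Hausdorff, whose transition maps are translations. It is quasi-compact, because $T'\mapsto T'(0)$ is continuous on $\Omega$.

The formula $g(T'(0)):=\omega(T')(0)$ defines a surjection $g:X\to X$, which in charts is a dilation by $\lambda$. Put
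\[
q_n:=g^nq_0,\qquad R_n:=\{(x,y)\mid q_n(x)=q_n(y)\},\qquad A_n:=C^*(R_n).
\]
The relation $R_n$ is open in $R_{n+1}$, which gives an inclusion $\iota:A_n\to A_{n+1}$. By \cite[Section 3]{GRS}, which is valid in every dimension, $S$ is Morita equivalent to $C^*(\bigcup_nR_n)=\varinjlim A_n$; see also \cite{DY}.

The next result is Poincar\'e duality for $X$. Duality for a different class of non-Hausdorff manifolds appears in \cite{KaSk}.

\begin{pro}\label{p:PD}
There are isomorphisms $D_n:K_j(X)\to K_{j+d}(A_n)$ with $\iota_*D_n=D_{n+1}g_*$.
\end{pro}
\begin{proof}
An open set $V\subset\R^k\times X$ determines an ideal $A_n(V)$ of $C_0(\R^k)\otimes A_n$, namely the algebra of the relation restricted to $(1\times q_n)^{-1}(V)$. Unions and intersections of open sets correspond to sums and intersections of ideals.

If $V$ is Hausdorff, then $A_n(V)$ is Morita equivalent to $C_0(V)$ by \cite[Theorem 2.8]{MRW}, compatibly with passing to open subsets. Moreover $V$ is then an ordinary parallelized manifold. Classical Poincar\'e duality, this Morita equivalence and Bott periodicity give a map
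\[
e^n_V:K_j(V)\cong K_{j+d+k}(C_0(V))\longrightarrow K_{j+d+k}(C_0(\R^k)\otimes A_n)\cong K_{j+d}(A_n).
\]
These maps are compatible with open inclusions, with replacing $V$ by $\R\times V$, and with permuting the coordinates of $\R^k$.

We use the following fact twice. An open subset of $\R^m\times V$ with nonempty convex fibers over a Hausdorff manifold $V$ projects to $V$ by a homotopy equivalence. Indeed, a partition of unity gives a section, and the fibers contract to it linearly.

Cover $X$ by Hausdorff open sets $V_1,\dots,V_m$ on which $g$ is injective, and let
\[
N:=\Big\{(a,x)\in\R^m\times X\ \Big|\ \sum_ia_i>0,\ \text{and }a_i<0\text{ whenever }x\notin V_i\Big\}.
\]
This set is open and has nonempty convex fibers over $X$. If $(a,x)$ and $(a,x')$ lie in $N$, then some $a_i$ is positive, and so $x,x'\in V_i$. Therefore $N$ is Hausdorff and $1\times g$ is injective on $N$.

For $V\subset X$ open let $N_V:=N\cap(\R^m\times V)$, and consider the maps
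\[
K_*(N_V)\to K_*(V),\qquad K_*(A_n(N_V))\to K_*(A_n(\R^m\times V)).
\]
If $V$ is Hausdorff, both are isomorphisms, by the fact above and Poincar\'e duality. By Mayer--Vietoris and induction they are isomorphisms for $V=V_1\cup\dots\cup V_i$, since all the intersections that arise are Hausdorff. Taking $V=X$, we obtain an isomorphism $D_n:=e^n_N\circ(\pr_*)^{-1}$.

We claim that $e_V^n=D_n\pr_*$ for every Hausdorff open $V\subset\R^k\times X$. Put
\[
V':=\{(b,a,x)\mid(b,x)\in V,\ (a,x)\in N\}.
\]
This is an open subset of $\R^k\times N$ and, after permuting coordinates, of $\R^m\times V$. By the fact above, each $z\in K_j(V)$ lifts to some $z'\in K_j(V')$. Let $z''$ be the image of $z'$ in $K_j(N)$. Then $e^n_V(z)=e^n_{V'}(z')=e^n_N(z'')=D_n\pr_*(z)$, as claimed.

Finally, $1\times g$ is a homeomorphism of $N$ onto an open set $N'$, and it preserves the parallelization up to positive scalars. The set $(1\times q_n)^{-1}(N)$ is open in $(1\times q_{n+1})^{-1}(N')$ and meets every equivalence class. On it the two relations coincide. So $A_n(N)\subset A_{n+1}(N')$ is a full hereditary subalgebra, and the inclusion is compatible with the Morita equivalences to $C_0(N)\cong C_0(N')$. Hence $\iota_*e_N^n=e_{N'}^{n+1}(1\times g)_*$. By the claim, this says that $\iota_*D_n=D_{n+1}g_*$.
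\end{proof}

\subsection{From germs to an approximant}

\begin{lem}\label{l:uniform}
Let $E\subset\Omega\times\Omega$ be a compact set of pairs with $T'(0)=T''(0)$. Then all pairs in $E$ agree to one radius $r>0$.
\end{lem}
\begin{proof}
A given pair $(T',T'')\in E$ agrees to some radius $2r$, which we take small. Every nearby pair agrees to radius $1$ with $(T'-v',T''-v'')$ for some $|v'|,|v''|<r$. If the nearby pair lies in $E$, then $(T'-v')(0)=(T''-v'')(0)=(T'-v'')(0)$. This forces $v'=v''$, so that pair agrees to radius $r$. Now use compactness.
\end{proof}

\begin{thm}\label{t:K}
For every approximant $B$, with $\gamma=\gamma_n$,
\[
K_i(S)\cong\varinjlim(K_{i+d}(B),\gamma_*),\qquad K_i(U)\cong\varinjlim(K^{i+d}(B),\gamma^*).
\]
\end{thm}
\begin{proof}
The Connes--Thom isomorphism gives $K_i(U)\cong K^{i+d}(\Omega)$ \cite{AP}, so the second formula follows from Lemma \ref{l:approx}.

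For the first we may take $B=\Gamma$. There is a continuous map $\nu:\Gamma\to X$ with $\nu\rho(T')=T'(0)$, and $\nu\gamma_n=g^n\nu$. By Proposition \ref{p:PD}, it suffices to show that $\nu_*$ becomes an isomorphism in the limit. This follows from a lifting property:

\emph{Let $u:Z\to X$ be a map from a finite complex. For large $m$ there is a map $u':Z\to\Gamma$ with $\nu u'=g^mu$. If $\Gamma\subset Z$ and $u|_\Gamma=\nu$, we can arrange that $u'|_\Gamma=\gamma_m$.}

Indeed, the first sentence gives surjectivity in the limit. The second gives injectivity, since a class killed by $\nu_*$ already vanishes in some such $Z$.

To prove the property, use the charts of $X$ to cover $Z$ by finitely many compact sets $Z_i$ on which $u$ lifts to a continuous map $u_i:Z_i\to\Omega$. Apply Lemma \ref{l:uniform} to the pairs $(u_i(z),u_j(z))$ with $z\in Z_i\cap Z_j$. In the second case apply it also to the pairs $(u_i(\rho T'),T')$ with $\rho(T')\in Z_i$. For large $m$, the map $\rho\omega^m$ takes equal values on the two members of each pair. So the maps $\rho\omega^mu_i$ fit together to the required $u'$.
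\end{proof}

\section{\textbf{Stable-Unstable relationship}}\label{s:SU}

The following lemma is classical (cf.\ \cite{Thomas}). We include the argument because we need naturality.

\begin{lem}\label{l:ch}
Let $m!$ be invertible in $\Lambda\subset\Q$. For finite complexes $Z$ of dimension at most $2m+1$ there is a natural isomorphism $K^i(Z)\otimes\Lambda\cong\bigoplus_{k\equiv i}H^k(Z;\Lambda)$.
\end{lem}
\begin{proof}
The component of degree $2k$ of the Chern character is an integral polynomial in the Chern classes, divided by $k!$. The component of degree $2k+1$ is the suspension of $\pm c_{k+1}/k!$, because suspension kills products. So in degrees at most $2m+1$ these are classes with coefficients in $\Lambda$ on the classifying spaces of $K^0$ and $K^1$. These spaces, their products and their suspensions have torsion free cohomology. Hence additivity and compatibility with suspension, which hold over $\Q$, hold over $\Lambda$ in this range. The resulting natural map is an isomorphism for spheres. Induction over the skeleta and the five lemma finish the proof.
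\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Lemma \ref{l:ch} to $\Gamma$, with $m=\lfloor d/2\rfloor$. The formula for $U$ follows from Theorem \ref{t:K} and Proposition \ref{p:W}.

Put $G^i:=K^i(\Gamma)\otimes\Lambda$. The universal coefficient theorem gives a natural exact sequence
\begin{equation}\label{e:uct}
0\to\Ext_\Lambda(G^{i+1},\Lambda)\to K_i(\Gamma)\otimes\Lambda\to\Hom_\Lambda(G^i,\Lambda)\to0 .
\end{equation}
By Lemma \ref{l:ch}, the group $\bigoplus_{k\equiv i}H_k(\Gamma;\Lambda)$ lies in a natural exact sequence with the same outer terms. These terms are the torsion subgroup and the torsion free quotient. By Lemma \ref{a:split} the two direct limits are isomorphic, which is the formula for $S$. Since $\Gamma$ is connected, $H_S^d=H_d^{ST}=\Z$.

The subgroup $\Z$ in \eqref{e:ext} is generated by the Bott class of an open tile. In the notation of Proposition \ref{p:PD}, this is $\pm e_V^0$ of the class of a point, where $V\subset X$ is the image of the open tile. So it corresponds to the class of a point in $K_0(X)$. The map $K_0(X)\to K_0(\mathrm{pt})$ is invariant under $g_*$, and it gives a retraction of $K_0(S)$ onto this subgroup.
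\end{proof}

\begin{cor}\label{c:transpose}
In every dimension there are integer matrices $\alpha_0,\alpha_1$ and finite groups $F_0,F_1$ with
\[
K_i(S)\cong\varinjlim(\Z^{r_i},\alpha_i)\oplus F_{i+1},\qquad K_i(U)\cong\varinjlim(\Z^{r_i},\alpha_i^t)\oplus F_i .
\]
In particular $K_i(S)$ and $K_i(U)$ are commensurable.
\end{cor}
\begin{proof}
The sequence \eqref{e:uct} is exact also for $\Lambda=\Z$. Combine it with Theorem \ref{t:K} and Lemmas \ref{a:split} and \ref{a:comm}.
\end{proof}

\section{\textbf{Tilings with prescribed homology}}\label{s:real}

A \emph{base} with factor $\lambda$ consists of substitutions $\tau_1,\dots,\tau_d$ on finite alphabets $\mathcal A_1,\dots,\mathcal A_d$, whose incidence matrices have Perron--Frobenius eigenvalue $\lambda$. We require that, for each $i$, the words $\tau_i(a)$ have a common first letter and a common last letter, and that each of them contains all words of length three. One-letter alphabets are allowed.

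By Lind's theorem \cite{Lind}, every Perron number is the leading eigenvalue of a primitive integer matrix. A high power of that matrix has large entries, so some power of the number is the factor of a base.

Give the letters positive lengths with $|\tau_i(a)|=\lambda|a|$. Let $B_0$ be the product of $d$ wedges of circles, the circles of the $i$-th wedge being indexed by $\mathcal A_i$. Let $\gamma_0:B_0\to B_0$ be the map induced by the $\tau_i$. The cellular differential of $B_0$ is zero, and $\gamma_{0*}^n$ has norm $O(\lambda^{nk})$ on $H_k(B_0)$.

Let $Y$ be a finite connected complex and $f:Y\to Y$ a map. For $1\le k\le d$ choose a finitely generated free abelian group $P_k$, a surjection $P_k\to H_k(Y)$, and an endomorphism $f_k$ of $P_k$ that covers $f_*$. Let $P_0=\Z$ and $f_0=1$. Put
\[
P:=\bigoplus_{k=0}^dH_{d-k}(B_0)\otimes P_k,\qquad F_n:=\bigoplus_{k=0}^d\gamma_{0*}^n\otimes f_k,
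\]
and let $\pi:P\to H_d(B_0\times Y)$ be the resulting surjection.

\begin{thm}[Realization]\label{t:real}
For all large $n$ there is a substitution $\omega$ on boxes in $\R^d$ with inflation factor $\lambda^n$, satisfying our standing assumptions, with the following properties. It has a $d$-dimensional approximant $B$, a map $\gamma:B\to B$ with $\gamma\rho=\rho\omega$, and a map $\Phi:B\to B_0\times Y$ such that
\begin{itemize}
\item[(i)] $\Phi\gamma\simeq(\gamma_0^n\times f)\Phi$;
\item[(ii)] $\Phi_*$ is bijective on $H_k$ for $k<d$ and surjective on $H_d$;
\item[(iii)] there is a surjection $\psi:H_d(B)\to P$ with $\pi\psi=\Phi_*$, $\psi\gamma_*=F_n\psi$ and $\gamma_*(\ker\psi)=0$.
\end{itemize}
\end{thm}

The tiles will be small pieces of maps from $\R^d$ to $Y$. This gives the right homology below degree $d$, and too much homology in degree $d$. The excess is removed by adjusting how often certain small patterns occur in each supertile.

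\subsection{The complex $B$}
We may assume that $Y$ is a simplicial complex. Fix a vertex $*$, and let $Y^+$ be $Y$ with an extra edge from $*$ to a new vertex $\bullet$. Collapsing this edge identifies $Y^+$ with $Y$ up to homotopy.

For $I\subset\{1,\dots,d\}$, a cell of direction $I$ is a pair $(w,\ell)$. Here $w\in\prod_{i\in I}\mathcal A_i$ is its \emph{color}, and $\ell$ \emph{labels} the corners of the box $\prod_{i\in I}[0,|w_i|]$ by vertices that span a simplex of $Y^+$. Faces are obtained by restricting $w$ and $\ell$. Gluing the boxes accordingly gives a finite complex $B^\circ$.

Let $\mathcal E\subset\ker\pi$ be a finite set containing $0$, to be chosen below. The complex $B$ is obtained from $B^\circ$ by replacing each $d$-cell by copies $(w,\ell,e)$, $e\in\mathcal E$, with the same boundary. We call $e$ the \emph{decoration}, and we identify $B^\circ$ with the part where $e=0$. Define
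\[
\Phi=(\Phi_0,\Phi_1):B\to B_0\times Y^+,
\]
where $\Phi_0$ remembers only the color, and $\Phi_1$ is the multilinear extension of the labels.

Consider a block of $3^d$ boxes, colored by a word of length three in each direction. Label all its outer vertices by one vertex $v$ of $Y$. Let its middle box be a cell $(w,\ell,e)$ whose labels span a simplex together with $v$, and give the other boxes the decoration $0$. We call this block a \emph{bubble} with background $v$. Its \emph{empty block} has the same colors, all labels $v$, and all decorations $0$. The \emph{class} of the bubble is the sum of its $d$-cells minus the sum of those of its empty block. The two blocks have the same boundary, and their images under $\Phi$ are homotopic relative to it. So the class lies in
\[
J:=\ker\big(\Phi_*:H_d(B)\to H_d(B_0\times Y)\big).
\]

\begin{lem}\label{l:bubbles}
The map $\Phi$ satisfies {\rm(ii)}, and the classes of the bubbles generate $J$.
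\end{lem}
\begin{proof}
Passing from $B^\circ$ to $B$ only adds the cycles $(w,\ell,e)-(w,\ell,0)$ to the homology, and each of them is a difference of two bubble classes. So we work with $B^\circ$. For a subcomplex $Z\subset Y^+$, let $B^\circ(Z)$ consist of the cells whose labels span a simplex of $Z$.

First let $Z$ be a simplex. If it is a point, then $B^\circ(Z)=B_0$. Otherwise choose a vertex $v\ne\bullet$ of $Z$. Let $\phi$ label a set $D$ of corners of a box by vertices of $Z$ other than $v$. For $D'\subset D$, let $\phi_{D'}$ be the labeling equal to $\phi$ on $D'$ and to $v$ elsewhere. The chains
\[
[w,\phi]:=\sum_{D'\subset D}(-1)^{|D\setminus D'|}(w,\phi_{D'})
\]
form a basis of the cellular chain complex. The restriction of $[w,\phi]$ to a face containing $D$ is the corresponding basis element of that face. Its restriction to any other face is zero, because the terms cancel in pairs.

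So the chain complex is a direct sum. The summand with $D=\emptyset$ is mapped isomorphically onto $C_\bullet(B_0)$ by $\Phi_0$, and the other summands are mapped to zero. Each of the others is indexed by the smallest face containing $D$, together with its color and $\phi$. If that face has direction $I$, then the summand is, up to signs and a shift of degree by $|I|$, the tensor product over $i\notin I$ of the complexes
\[
\Z^{\mathcal A_i}\oplus\Z^{\mathcal A_i}\to\Z,\qquad(x,y)\mapsto\sum_ax_a-\sum_ay_a,
\]
placed in degrees $1$ and $0$. The two copies of $\Z^{\mathcal A_i}$ record the color on either side of the face.

The homology of this summand is concentrated in degree $d$. Generators are obtained by choosing a pair of letters for each $i\notin I$ and adding up the basis elements of the $2^{d-|I|}$ boxes around the face. To express such a generator by bubbles, regard the face as a face of the middle box of a suitably colored block. Take the alternating sum over $D'\subset D$ of the bubble classes with middle labeling $\phi_{D'}$. The empty blocks cancel, and so do the boxes that do not contain $D$. What remains is the generator. This proves the lemma for a simplex.

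For general $Z$, let $h_k(Z)$ be the relative homology of the map $B^\circ(Z)\to B_0\times Z$. Both sides preserve unions and intersections, so $h_*$ has Mayer--Vietoris sequences. By induction on the number of simplices, $h_k(Z)=0$ for $k\le d$, and $h_{d+1}(Z)$ is generated by the images of the groups $h_{d+1}(s)$ for the simplices $s\subset Z$. As $h_{d+1}(Y^+)$ maps onto $J$, the lemma follows.
\end{proof}

\subsection{The substitution}
\begin{proof}[Proof of Theorem \ref{t:real}]
We use affine coordinates $[0,1]^I$ on each cell.

\emph{Step 1: initial choices.} Choose disjoint closed boxes $Q'$, $Q''$ and $Q_v$, for $v$ a vertex of $Y$, with nonempty interior and contained in $[\frac14,\frac34]^d$. Choose a map $u_0:[0,1]^d\to Y$ equal to $v$ on $Q_v$ and to $*$ on $Q'\cup Q''$.

The group $H_d(B^\circ)$ is a direct summand of $C_d(B^\circ)$. So there is a homomorphism $\psi_0:C_d(B^\circ)\to P$ with $\pi\psi_0=\Phi_*$ on cycles. Fix a basis of $\ker\pi$, and let $\mathcal E$ consist of the vectors whose coordinates are at most $m_0$ in absolute value. The integer $m_0\ge1$ is specified in Step 4, and it depends only on the data of the theorem, on $Q''$ and on $\psi_0$. Put
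\[
\psi(w,\ell,e):=\psi_0(w,\ell)+e .
\]
Then $\pi\psi=\Phi_*$ on $H_d(B)$. Since $\Phi_*$ is onto and $\mathcal E$ generates $\ker\pi$, the map $\psi:H_d(B)\to P$ is onto. Fix a section $s:P\to H_d(B)$.

\emph{Step 2: labels.} Let $0<\eta<\frac14$; its value is chosen in Step 5. Take a continuous self-map of $[0,1]$ that is $0$ on $[0,\frac\eta2]$, the identity on $[\eta,1-\eta]$, and $1$ on $[1-\frac\eta2,1]$. Applying it in each coordinate gives a map $\kappa:B\to B$ homotopic to the identity. By the homotopy extension property, $f\Phi_1$ is homotopic to a map $u':B\to Y$ that equals $u_0$ on $[\eta,1-\eta]^d$ in every $d$-cell. Let $u:=u'\kappa$.

Cut each cell of color $w$ into a grid of small boxes according to the words $\tau_i^n(w_i)$. This subdivides $B$, and each small box has a color. Order the vertices of $Y$. Label each grid vertex $x$ by the first vertex of $Y$ at which the barycentric coordinate of $u(x)$ is largest.

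For large $n$, uniform continuity shows that for every point $y$ of a small box, the labels of that box belong to the smallest simplex containing $u(y)$. So each small box, dilated by $\lambda^n$, is a cell of $B^\circ$. This defines a map $\gamma:B\to B$ with $\Phi_0\gamma=\gamma_0^n\Phi_0$, and $\Phi_1\gamma\simeq u$ by a linear homotopy. Thus (i) holds. The changes made below alter decorations, or alter labels inside one simplex relative to the boundary of a block. They do not affect (i).

\emph{Step 3: markers and bubbles.} Number the $d$-cells of $B$ by $1,2,\dots$. In the cell numbered $j$, relabel by $\bullet$ a cubical array of $(j+2)^d$ grid vertices well inside $Q'$. We call this array the \emph{marker}.

The box $Q_v$ contains at least a fixed multiple of $\lambda^{nd}$ nonoverlapping blocks of the form $\tau_1(a_1)\times\dots\times\tau_d(a_d)$. Each of them contains the empty block of every bubble with background $v$. So there is an $\varepsilon>0$, independent of $\eta$ and $n$, with the following property. With $M:=\lfloor\varepsilon\lambda^{nd}\rfloor$, we can reserve in each $d$-cell $2M$ empty blocks for each bubble, all nonoverlapping. We fill $M$ of them with that bubble. We make these choices in the same way in all $d$-cells of one color. Let $W_0$ be the resulting map on $C_d(B)$.

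\emph{Step 4: decorations.} Let $c_w$ be the $d$-cell with color $w$, all labels $*$, and decoration $0$. It is a cycle, and by (i)
\[
\Delta_w:=F_n\psi(c_w)-\psi W_0(c_w)\in\ker\pi .
\]
The decorations inserted in Step 3 add up to zero, because $\mathcal E=-\mathcal E$. Hence the coordinates of $\Delta_w$ are bounded by $C_0\lambda^{nd}$, with $C_0$ independent of $m_0$, $\eta$ and $n$. The box $Q''$ contains at least $C_1\lambda^{nd}$ small boxes, with $C_1>0$ equally independent. Take $m_0\ge C_0/C_1$. Then we can give these small boxes decorations whose sum is $\Delta_w$. We do so in the same way in every $d$-cell of color $w$. The new map $W_1$ on $C_d(B)$ satisfies
\begin{equation}\label{e:cw}
\psi W_1(c_w)=F_n\psi(c_w).
\end{equation}

\emph{Step 5: correcting the counts.} Let $J'\supset J$ be the kernel of $\Phi_{0*}$ on $H_d(B)$. Then $H_d(B)=J'\oplus\bigoplus_w\Z c_w$. Fix a retraction $r:C_d(B)\to J'$ that kills all $c_w$, and put
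\[
b:=(sF_n\psi-W_1)\,r .
\]
By (i), $b$ takes its values in $J$.

We estimate $b$. For $z\in J'$ the component $k=0$ of $\psi(z)$ vanishes, so $F_n\psi$ has norm $O(\lambda^{n(d-1)})$ on $J'$. Furthermore $z$ is a combination of differences of cells of equal color. Two such cells have the same pattern on $[\eta,1-\eta]^d$, apart from their markers. Therefore $b$ has norm at most $C\eta\lambda^{nd}+O(\lambda^{n(d-1)})$, with $C$ independent of $\eta$ and $n$.

By Lemma \ref{l:bubbles}, the free abelian group on the bubbles maps onto the free group $J$. Using a fixed section, we can write, for every $d$-cell $c$,
\[
b(c)=\sum_\beta n_\beta(c)\,[\beta],\qquad|n_\beta(c)|\le C'\eta\lambda^{nd}+O(\lambda^{n(d-1)}),
\]
where $[\beta]$ is the class of the bubble $\beta$ and $C'$ is independent of $\eta$ and $n$. Choose $\eta$ with $C'\eta<\varepsilon/2$. For large $n$ we then have $|n_\beta(c)|<M$.

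In the cell $c$, fill $M+n_\beta(c)$ of the blocks reserved for $\beta$, instead of $M$. This is the final map $\gamma$, and $\gamma_*=W_1+b$ on $C_d(B)$. So $\gamma_*=sF_n\psi$ on $J'$, and $\gamma_*(c_w)=W_1(c_w)$. Together with \eqref{e:cw} and the inclusion $\ker\psi\subset J'$, this proves (iii).

\emph{Step 6: the tiling.} The prototiles are the $d$-cells of $B$, regarded as labeled boxes, and $\omega(c)$ is the pattern just constructed, dilated by $\lambda^n$. In every supertile the boxes form a grid, and adjacent boxes define the same cell of $B$ on their common face. So $\Omega$ has finite local complexity, and the position of the origin defines a continuous map $\rho:\Omega\to B$ with $\gamma\rho=\rho\omega$.

Every $d$-cell is the middle box of a bubble, and every bubble occurs in every $\omega(c)$. So $\omega$ is primitive and $\rho$ is onto. In $\omega(T)$, the markers are the only connected clusters of vertices labeled $\bullet$ that do not lie in one tile. The size and position of a marker determine the type and position of the corresponding tile of $T$. So $\omega$ is injective.

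Condition (A1) is clear. For (A2), let $c$ be the smallest closed cell of $T$ containing the origin. It suffices to show that $\rho(T)$ determines all small boxes that meet $c$. Their colors are determined by the color of $c$ and by the common first and last letters of the words $\tau_i^n(a)$. For large $n$, the map $\kappa$ takes the same value at a vertex of such a box as at the nearest point of $c$. So the labels of Step 2 are determined. The changes of Steps 3--5 concern such a box only when $c$ is a $d$-cell containing it. This proves (A2).
\end{proof}

\section{\textbf{Tilings of dimension at least four}}\label{s:high}

By (i)--(iii), the shift equivalence class of $\gamma_*$ on $H_*(B)$ depends only on the base, on $n$, on $f_*:H_*(Y)\to H_*(Y)$ and on the $f_k$. The $K$-theory also depends on the stable homotopy type of $Y$, through the following lemma.

\begin{lem}\label{l:stable}
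In Theorem \ref{t:real}, suppose that $\dim Y\le d$.
\begin{itemize}
\item[(1)] There is a stable map $j:Y\to B$ such that $\Phi j$ is stably homotopic to the inclusion $Y\to B_0\times Y$.
\item[(2)] If $Y$ is a wedge of spheres and Moore spaces $S^k\cup_pe^{k+1}$, then $B$ is stably such a wedge. If $Y$ is a wedge of spheres, so is $B$ stably.
\end{itemize}
\end{lem}
\begin{proof}
By (ii) and the Hurewicz theorem, the stable cofiber of $\Phi$ is $d$-connected. So every stable map from a complex of dimension at most $d$ to $B_0\times Y$ lifts to $B$. This proves (1).

In case (2), $B_0\times Y$ is stably a wedge of the stated kind, because $B_0$ is stably a wedge of spheres. Let $Z$ be the wedge of the summands whose homology lies in degrees below $d$. It has dimension at most $d$, so its inclusion lifts to $B$, and $Z$ is a stable retract of $B$. By (ii), the homology of the complementary summand is concentrated in degree $d$, where it is free. So that summand is a wedge of spheres.
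\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Fix a base whose factor is a power of $\lambda$. In both cases we apply Theorem \ref{t:real} to two pairs $(Y,f)$ and $(Y',f')$ with the same action on homology, using the same $P_k$, $f_k$ and $n$. We obtain approximants $B$ and $B'$. By Proposition \ref{p:W} and Lemma \ref{a:power}, the two stable complexes become shift equivalent once both substitutions are replaced by a common power. This replacement does not change the algebras.

(a) Let $Y$ be the $2p$-skeleton of the lens space $S^{2p+1}/(\Z/p)$, with one cell in each dimension. Its reduced homology is $\Z/p$ in degrees $1,3,\dots,2p-1$ and zero otherwise. Let $Y'$ be the wedge of Moore spaces with the same homology. Let $f$, $f'$ and all $f_k$ be identity maps.

The skeleton has the same reduced $K^0$ as the lens space, and by Kambe \cite{Kambe}
\[
\widetilde K^0(Y)\cong\Z/p^2\oplus(\Z/p)^{p-2}.
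\]
By Lemma \ref{l:stable}(1), $\Phi_1^*$ embeds this group in $K^0(B)$, and by (i) its image is fixed by $\gamma^*$. So $K_d(U)$ has an element of order $p^2$. By Corollary \ref{c:transpose}, so does $K_{d+1}(S)$. On the other hand, by Lemma \ref{l:stable}(2) the torsion of $K^*(B')$ and $K_*(B')$ is killed by $p$. The same then holds for $K_*(U')$ and $K_*(S')$.

(b) Let $\zeta=e^{2\pi i/3}$ and $\mathcal O=\Z[\zeta]$. Choose a prime $l\equiv1\pmod3$ that is coprime to all nonzero eigenvalues of the incidence matrices of the base. Choose $\mu\in\mathcal O$ of norm $l$.

The group $\pi_3(S^2\vee S^2)$ is the group of integral symmetric bilinear forms on $H^2(S^2\vee S^2)$, and the forms along which $4$-cells are attached give the cup product \cite{Whitehead}. Identify $H^2(S^2\vee S^2)$ with $\mathcal O$, and attach two $4$-cells along the two coordinates of the multiplication of $\mathcal O$. We get a complex $Y$ with $H^2(Y)=H^4(Y)=\mathcal O$, whose cup product is multiplication. The self-map of $S^2\vee S^2$ that induces $\mu$ preserves the span of the two forms. So it extends to $f:Y\to Y$, and $f$ induces $\mu^2$ on $H^4(Y)$.

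Let $Y'=S^2\vee S^2\vee S^4\vee S^4$, with a map $f'$ inducing $\mu$ and $\mu^2$. Take $P_k=H_k(Y)$. Then $B$ and $B'$ have torsion free homology, and hence torsion free cohomology and $K$-groups. By (ii) and (iii), $\Phi$ induces isomorphisms on the direct limits of homology and cohomology in degrees at most $d$.

The Chern character identifies $\widetilde K^0(Y)$ with the lattice
\[
L=\{(x,y)\in\mathcal O\oplus\tfrac12\mathcal O\mid y-\tfrac12x^2\in\mathcal O\}.
\]
It contains $(1,\frac12)$. But $(\zeta,\frac12\zeta)\notin L\otimes\Z_{(2)}$, because $\zeta-\zeta^2$ has norm $3$. So $L\otimes\Z_{(2)}$ is not stable under $\zeta$. Neither is its dual $L^*\otimes\Z_{(2)}$, where $L^*=\ch\,\widetilde K_0(Y)$. Since $l$ is odd, $f$ acts invertibly on both localized lattices. We now turn this into an invariant of abstract groups.

Let $G$ be one of $K_d(S)$, $K_d(U)$, $K_d(S')$, $K_d(U')$. By Theorem \ref{t:K} and the Chern character, $G\otimes\Q$ is the direct sum of a part coming from $B_0$ alone and a part $V$ that involves the reduced homology or cohomology of $Y$ or $Y'$. Through that factor, $V$ is a vector space over $\Q(\zeta)$.

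Let $D$ be the largest divisible subgroup of $G\otimes\Z_l$, where $\Z_l$ denotes the $l$-adic integers. It is the part of $G\otimes\Q_l$ on which the eigenvalues of $\gamma$ are not $l$-adic units. Exactly one of the two embeddings $\Q(\zeta)\to\Q_l$ sends $\mu$ to a nonunit; let $\zeta_l$ be the image of $\zeta$ under it. By the choice of $l$,
\[
D=\ker(\zeta-\zeta_l)\subset V\otimes\Q_l .
\]
The smallest rational subspace whose $\Q_l$-span contains $D$ is stable under $\zeta$. So its dimension is at least $2\dim D=\dim V$, and it equals $V$. It follows also that $\zeta$ is the only $\Q$-linear endomorphism of $V$ that acts as $\zeta_l$ on $D$. Thus $V$ and the action of $\zeta$ on it are determined by the abstract group $G$. Hence the property
\begin{equation}\label{e:zeta}
\zeta(G\cap V)\subset G
\end{equation}
is preserved by isomorphisms between these groups.

By Lemma \ref{l:stable}(2), $B'$ is stably a wedge of spheres. So the Chern character identifies its $K$-groups with its integral homology and cohomology, and \eqref{e:zeta} holds for $K_d(S')$ and $K_d(U')$.

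Suppose that \eqref{e:zeta} held for $K_d(U)$, and let $x\in L$. Then $\gamma^{*m}\Phi_1^*(\zeta x)=\Phi_1^*f^{*m}(\zeta x)$ lies in $\ch\,K^0(B)$ for some $m$. Applying $j^*$ gives $f^{*m}(\zeta x)\in L$. Hence $\zeta L\subset L\otimes\Z_{(2)}$, a contradiction.

Suppose that \eqref{e:zeta} held for $K_d(S)$, and let $y\in L^*$. Then $j_*y$ represents an element of $G\cap V$, and its product with $\zeta$ is represented by $j_*(\zeta y)$. So $\gamma_*^mj_*(\zeta y)$ lies in $\ch\,K_0(B)$ for some $m$. Applying $\Phi_{1*}$ gives $f_*^m(\zeta y)\in L^*$, again a contradiction.
\end{proof}

\section{\textbf{Tilings of the plane and of the line}}\label{s:low}

\subsection{The range in the plane}
The restriction in Theorem \ref{t:range} comes from the next lemma. Its proof uses the spectral sequence of a one-parameter family of local systems, a device from Novikov theory \cite{Farber}.

\begin{lem}\label{l:match}
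Let $d=2$, let $\gamma=\gamma_n:\Gamma\to\Gamma$, and put $N=\lambda^n$. Then $N$ occurs at least twice as an eigenvalue of $\gamma^*$ on $H^1(\Gamma;\C)$. Remove one copy of it. The remaining nonzero eigenvalues $\mu$, counted with multiplicity, can be matched injectively with eigenvalues $\mu N^m$ on $H^2(\Gamma;\C)$, where $m\ge1$ may vary.
\end{lem}
\begin{proof}
Each simplex of $\Gamma$ is a subset of $\R^2$ up to translation. The displacements along the edges define a class $\sigma\in H^1(\Gamma;\R^2)$ with $\gamma^*\sigma=N\sigma$. Its group of periods $\Pi\subset\R^2$ contains every vector between two equal tiles of $T$, so it spans $\R^2$. This proves the first assertion.

Let $\tilde\Gamma\to\Gamma$ be the cover with deck group $\Pi$. It has a developing map to $\R^2$, which is a translation on each simplex. Let $\tilde\Omega$ be its pullback to $\Omega$. The translation action lifts to $\tilde\Omega$, and the induced map $\tilde\Omega\to\R^2$ is equivariant. So $\tilde\Omega$ is the product of $\R^2$ and a locally compact space, and $H_c^1(\tilde\Omega)=0$. Let $\mathcal L$ be the local system on $\Gamma$ with stalk $\Z[\Pi]$. By continuity of sheaf cohomology \cite[II.14]{Bredon},
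\begin{equation}\label{e:vanish}
\varinjlim_mH^1(\Gamma;\gamma^{*m}\mathcal L)=H^1(\Omega;\rho^*\mathcal L)=H^1_c(\tilde\Omega)=0 .
\end{equation}

Choose a linear form $\xi$ on $\R^2$ that is injective on $\Pi$. Then $v\mapsto e^{t\xi(v)}$ embeds $\Z[\Pi]$ in $\C[[t]]$. Let $C:=\Hom_\Pi(C_\bullet(\tilde\Gamma),\C[[t]])$, a finite free complex over $\C[[t]]$. Pulling back along a lifted cellular approximation of $\gamma$, and then substituting $t/N$ for $t$, gives a cochain map $F:C\to C$ with $F(ta)=N^{-1}tF(a)$. The field $\C((t))$ is flat over $\Z[\Pi]$. So by \eqref{e:vanish}, each element of $H^1(C)/\text{torsion}$ is killed by a power of $F$.

The $t$-Bockstein spectral sequence has $E_1=H^*(\Gamma;\C)$, differentials $d_m[a]=[t^{-m}\delta a]$, and $E_\infty=(H^*(C)/\text{torsion})/t$. The map $F$ acts on it, as $\gamma^*$ on $E_1$ and nilpotently on $E_\infty^1$, and $Fd_m=N^md_mF$. The only differential out of degree $0$ is $d_1(1)=\pm\xi\circ\sigma\ne0$, which accounts for one eigenvalue $N$. Every other nonzero eigenvalue $\mu$ in degree $1$ therefore occurs on some $E^1_m/\ker d_m$. It gives the eigenvalue $\mu N^m$ on the image of $d_m$. These images are successive subquotients of $E_1^2$.
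\end{proof}

\begin{proof}[Proof of Theorem \ref{t:range}]
By Theorem \ref{t:main} and Lemma \ref{a:comm}, the commensurability classes of $K_0$ and $K_1$ are determined by the nonzero eigenvalues of $\gamma^*$ on $H^0\oplus H^2$ and on $H^1$. Note also that
\[
\varinjlim(\Z^r,\lambda^m\alpha)=\varinjlim(\Z^r,\alpha)[\tfrac1\lambda]\qquad(m\ge1).
\]

For a given tiling, $N$ is an integer, and the matching of Lemma \ref{l:match} preserves each coset $\mu N^{\Z}$. A Galois automorphism that preserves such a coset fixes it pointwise, since conjugate numbers have equal norms. So we can transport the matching from one coset in each Galois orbit to the others, and make it Galois equivariant. Let $G$ be a stationary group given by the eigenvalues on $H^1$ other than two copies of $N$. The matched eigenvalues on $H^2$ contribute $\Z[\frac1\lambda]\oplus G[\frac1\lambda]$. The unmatched ones form a Galois stable family of algebraic integers, and so contribute a stationary group $G'$.

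Conversely, let $G=\varinjlim(\Z^r,\alpha)$ and $G'=\varinjlim(\Z^{r'},\alpha')$. Let $e_0,\dots,e_r$ be the standard basis of $\Z^{r+1}$, and identify $\Z^r$ with the span of the vectors $e_i-e_0$. Choose $z\in\Z^{r+1}$ with large positive entries whose sum is a power $\lambda^k$. The matrix
\[
e_i\mapsto z+\alpha(e_i-e_0)
\]
has large positive entries and column sums $\lambda^k$. Its eigenvalues are $\lambda^k$ and those of $\alpha$. Take a base in which $\tau_1$ has this incidence matrix and $\tau_2$ has one letter. Apply Theorem \ref{t:real} with $Y$ a point, $P_1=0$, $P_2=\Z^{r'}$ and $f_2=\alpha'$.

The nonzero eigenvalues on $H_1(B)$ are $\lambda^{kn}$ twice and those of $\alpha^n$. On $H_2(B)$ they are $\lambda^{2kn}$ and those of $\lambda^{kn}\alpha^n$ and of $\alpha'$. This gives the required groups.
\end{proof}

\subsection{Examples}

\begin{exam}[Torsion in the plane]
Let $F$ be any finite abelian group and $\lambda$ any Perron number. Apply Theorem \ref{t:real} with $d=2$, a complex $Y$ with $H_1(Y)=F$, and $f$ the identity. Then $K_1(S)\cong\varinjlim H_1(B_0)\oplus F$. So $F$ is the torsion subgroup of $K_1(S)$, and of $K_0(U)$, for a tiling whose inflation factor is a power of $\lambda$. Thus the torsion that \cite{GRS} allows in these two groups is subject to no further restriction.
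\end{exam}

\begin{exam}[A tiling of the line with $K_0(S)\not\cong K_0(U)$]\label{x:line}
Take unit intervals $a,b,c$ and
\[
\omega(a)=a^5b^4c^2,\quad\omega(b)=a^3b^6c^2,\quad\omega(c)=a^3bc^7,\qquad
\alpha=\begin{pmatrix}5&3&3\\4&6&1\\2&2&7\end{pmatrix}.
\]
For every $n$, the word $\omega^n(a)$ has the two distinct continuations $\omega^n(a)$ and $\omega^n(b)$ of equal length. So the tilings are not periodic, and $\omega$ is injective by \cite{Solomyak}. All three words begin with $a$ and end with $c$, so the wedge of three circles is an approximant. Hence $K_0(S)=\varinjlim(\Z^3,\alpha)$ and $K_0(U)=\varinjlim(\Z^3,\alpha^t)$.

The eigenvalues are $2,5,11$. The primitive eigenvectors are
\[
(1,-1,0),\ (0,1,-1),\ (1,1,1)\ \text{ for }\alpha,\qquad(2,-1,-1),\ (1,1,-2),\ (1,1,1)\ \text{ for }\alpha^t .
\]
They span sublattices of index $3$ and $9$. For $q\in\{2,5,11\}$, the elements of either limit group that are divisible by all powers of $q$ are those on the eigenline of $q$. Since $\alpha$ is invertible at $3$, the sum of these three subgroups has an index whose $3$-part is $3$ in $K_0(S)$ and $9$ in $K_0(U)$. So the two groups are not isomorphic.
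\end{exam}

\appendix
\section{\textbf{Direct limits of groups and complexes}}

\begin{lem}\label{a:split}
Let $\alpha$ be an endomorphism of a finitely generated module $G$ over a subring of $\Q$, and let $F$ be the torsion subgroup of $G$. Then $\varinjlim G\cong\varinjlim F\oplus\varinjlim G/F$. The group $\varinjlim F$ is finite, and it is isomorphic to the limit of the dual of $F$ under the dual map.
\end{lem}
\begin{proof}
The group $F$ is the direct sum of a part on which $\alpha$ is bijective and a part on which it is nilpotent. This proves the second assertion. The finite group $\varinjlim F$ is the torsion subgroup of $\varinjlim G$, and a bounded pure subgroup is a direct summand.
\end{proof}

\begin{lem}\label{a:comm}
The commensurability class of $\varinjlim(\Z^r,\alpha)$ depends only on the nonzero eigenvalues of $\alpha$ and their multiplicities.
\end{lem}
\begin{proof}
Any two $\alpha$-invariant lattices in $\Q^r$ give commensurable limits. So we may treat each primary component separately and discard the nilpotent one. On a component, the semisimple part $\mu$ of $\alpha$ generates a number field $k$, and $\alpha-\mu$ is nilpotent and $k$-linear. Choose a lattice $L$ stable under $\mathcal O_k$ and $\alpha-\mu$. Inverting $\alpha$ on $L$ is the same as inverting $\mu$. So the limit is $L[\frac1\mu]$, which is commensurable with a direct sum of copies of $\mathcal O_k[\frac1\mu]$, as many as the multiplicity of $\mu$.
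\end{proof}

\begin{lem}\label{a:power}
Let $(C,W)$ and $(C',W')$ be bounded complexes of finitely generated free abelian groups with endomorphisms. Suppose that the induced maps on cohomology are shift equivalent in each degree. Then $(C,W^n)$ and $(C',W'^n)$ are shift equivalent for some $n\ge1$.
\end{lem}
\begin{proof}
The complex $C$ is homotopy equivalent to a direct sum of free resolutions of its cohomology groups. So its ring of endomorphisms up to homotopy is $\prod_k\mathrm{End}(H^k)\oplus I$. Here $I$ is the sum of the $\Ext$ groups between adjacent cohomology groups, a finite ideal with $I^2=0$. Write $W=W_0+e$ accordingly.

After passing to a power, we may assume that left and right multiplication by $W_0$ are idempotent operators $a$ and $b$ on $I$. They commute. If $n\ge2$ is divisible by $|I|$, then
\[
W^n=W_0^n+\big(a+b+(n-2)ab\big)e=W_0^n+(a-b)^2e=(1+x)^{-1}W_0^n(1+x),
\]
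where $x=(a-b)e$. So every sufficiently divisible power of $W$ is conjugate to the same power of $W_0$, and likewise for $W'$. The maps $W_0$ and $W_0'$ are shift equivalent by hypothesis.
\end{proof}

\end{document}
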